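# Homological stability for moduli spaces of disconnected submanifolds in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmer proved that the moduli space of $n$ unlinked copies of a closed $p$-manifold in an open $m$-manifold is homologically stable in degrees at most $n/2$, provided that $p\le\frac12(m-3)$. We obtain the same conclusion in codimension two, for ambient manifolds stabilised by infinitely many copies of $S^k\times S^k$. In dimension four it holds for split copies of every closed submanifold of $\mathbb R^4$, knotted or not, and for every ambient fundamental group. In each even dimension it holds for parallel copies of a hypersurface of the boundary, under a connectivity hypothesis. The range is optimal, so is the connectivity hypothesis when $k\ge3$, and the ambient stabilisation cannot be omitted.

## 1. Introduction

McDuff and Segal showed that unordered configuration spaces of an open connected manifold are homologically stable. Palmer extended this from points to submanifolds. Let $M$ be a connected $m$-manifold, $P\subset\partial M$ a closed $p$-manifold and $G\le\mathrm{Diff}(P)$ an open subgroup. Write $C_{nP}(M;G)$ for the component of $\mathrm{Emb}(nP,M)/(G\wr\Sigma_n)$ that contains $n$ parallel copies of $P$.

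**Theorem 1.1** ([Pal, Theorem A]). *If $p\le\frac12(m-3)$, the map $C_{nP}(M;G)\to C_{(n+1)P}(M;G)$ that adds a copy of $P$ is a homology isomorphism in degrees at most $n/2$.*

Palmer asks whether the dimension condition can be weakened, and what happens if the added components are knotted. We address both questions for the following ambient manifolds. Given a compact connected orientable $2k$-manifold $K$ with non-empty boundary, let $K_\infty$ be its connected sum with infinitely many copies of $S^k\times S^k$.

**⟨i.⟩ Submanifolds of four-manifolds.** In dimension four, Theorem 1.1 allows only $p=0$. In $K_\infty$ no dimension condition is needed.

**Theorem 1.2** (Case (a) of Theorem A). *Let $\dim K=4$ and let $P$ be any closed submanifold of $\mathbb R^4$. The moduli spaces of $n$ split copies of $P$ in $K_\infty$ are homologically stable in degrees at most $n/2$, for every $G$.*

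This includes all 2-knots and surface links, orientable or not, and all hypersurfaces.

**⟨ii.⟩ Hypersurfaces of the boundary.** The second case allows higher dimensions, and submanifolds that lie in no ball.

**Theorem 1.3** (Case (b) of Theorem A). *Let $\dim K=2k\ge4$, with $\partial K$ connected. Let $P\subset\partial K$ be a closed connected two-sided hypersurface such that $(K,P)$ is $(k-1)$-connected. Then the conclusion of Theorem 1.1 holds for $M=K_\infty$.*

Here $p=m-2$. For $k=2$ the connectivity hypothesis says that $\pi_1P\to\pi_1K$ is onto, so it is automatic when $K$ is simply connected.

**⟨iii.⟩ Corollaries and sharpness.** By compactness, in degrees at most $n/2$ every homology class of $C_{(n+1)P}(K;G)$ comes from $n$ components after finitely many connected sums with $S^k\times S^k$. The proof also shows that the $j$th integral homology of the ordered moduli spaces in $K_\infty$ is an $\mathrm{FI}\sharp$-module generated in degrees at most $2j$. Theorem B gives the sharpness statements of the abstract.

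**⟨iv.⟩ Related results.** Guès [Gue] used multiple disjunction to reach $p=\frac12(m-2)$, in degrees at most $\frac12(n-3)$. Buryak [Bur] proves rational representation stability for spaces of links in further dimensions. In codimension two, stability is known for points in surfaces and, by Kupers [Kup], for unlinks in 3-manifolds. We know of no earlier positive result in codimension two with $m\ge4$.

Our passage from cubes of ordered moduli spaces to stability follows [CEF] and [Gue]. Multiple disjunction does not apply to our submanifolds, so we apply it to auxiliary $(k-1)$-spheres. This shows that an unstable class would remain visible when the ambient manifold is allowed to vary. The resulting moduli spaces are accessible through the work of Galatius and Randal-Williams [GRW].

The argument of §4 is modelled on the use of triangular groups by Suslin–Wodzicki [SW] and Djament [Dja] for congruence subgroups. Its diffeomorphisms are versions of the barbells of Budney–Gabai [BG]. Closest to our appendix are the results on automorphisms of free products in [HWa], [CDG] and [Gri].

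**⟨v.⟩ Open questions.** We do not know whether Theorem 1.3 holds for $k=2$ without the hypothesis on fundamental groups. We obtain nothing in odd dimensions, and no bound on the number of connected sums needed in ⟨iii.⟩.

**Outline.** Section 2 states the results precisely. Section 3 reduces stability to a property of a cube of embedding spaces. Section 4 studies the action of the ambient mapping class group. Theorems A and B are proved in §5 and §6. A lemma on free products is deferred to the appendix, §7.

## 2. Precise formulation of the results

Let $K$ be a compact connected orientable smooth manifold of dimension $2k\ge4$, with a chosen boundary component $\partial_0K$. Put $\pi=\pi_1K$. Let $W_{g,1}$ be $\#^g(S^k\times S^k)$ minus an open ball.

Attach an infinite chain of copies of $W_{1,1}$ to $K$ by boundary connected sums, starting on $\partial_0K$. We call these copies *handles*. The result is $M=K_\infty$, and $K_g$ is the union of $K$ with the first $g$ handles. Embeddings into $M$ land in its interior. Diffeomorphisms of $M$, and isotopies and homotopies on $M$, have compact support in the interior unless we say otherwise.

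We consider two kinds of non-empty closed manifold $P$.

* **(a)** We have $k=2$ and $P\subset\operatorname{int}D^4$. A *standard configuration* is the image of $nP$ under $n$ disjoint orientation-preserving embeddings $D^4\to M$.
* **(b)** The boundary $\partial K$ is connected, $P\subset\partial K$ is a connected two-sided hypersurface away from the handles, and $(K,P)$ is $(k-1)$-connected. A neighbourhood of $P$ in $M$ is the product of $P$ with a half-plane. A *standard configuration* is $P\times\{z_1,\dots,z_n\}$, for distinct interior points $z_i$.

For an open subgroup $G\le\mathrm{Diff}(P)$, let $C_{nP}(M;G)$ be the component of $\mathrm{Emb}(nP,M)/(G\wr\Sigma_n)$ containing the standard configurations. The stabilisation map $s$ pushes a configuration inwards and adds a standard copy of $P$ near $\partial_0K$. In case (b), and in case (a) when $P$ lies in a hyperplane, these are the spaces and maps of [Pal] up to homotopy.

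**Theorem A.** *In cases (a) and (b), the map*
$$s_*\colon H_j(C_{nP}(M;G);\mathbb Z)\longrightarrow H_j(C_{(n+1)P}(M;G);\mathbb Z)$$
*is split injective for all $j$, and is an isomorphism for $j\le n/2$.*

**Theorem B.**

1. *For odd $n$, the map in Theorem A is never onto in degree $(n+1)/2$.*
2. *Let $2\le a\le k$, let $K=(S^a\times D^{2k-a})\natural(S^{2k-a}\times D^a)$, and let $P$ be an unknotted $(2k-2)$-sphere in $\partial K$. With ambient manifold $K$, the stabilisation map is not onto on $H_1(-;\mathbb Q)$, for any $n$ and $G$. If $a<k$, the same is true with ambient manifold $K_\infty$.*

The pair $(K,P)$ in part 2 is $(a-1)$-connected. Thus $a=k$ shows that the handles are needed, and $a=k-1$ shows that the connectivity in (b) is optimal for $k\ge3$.

## 3. A homological stability criterion

### 3.1. Cubes

A *cube* is a homotopy coherent diagram of based connected spaces $Z_S$, indexed by the subsets of a finite set, with $\pi_1$-surjective *deletion maps* $Z_S\to Z_U$ for $U\subset S$. For $U\subset T$ and a local system $\mathcal L$ on $Z_U$, let $\mathrm{Br}_{T,U}(Z;\mathcal L)$ be the total homotopy fibre of the diagram of chain complexes
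$$S\longmapsto C_*(Z_S;\mathcal L),\qquad U\subset S\subset T.$$

**Definition 3.1.** A cube is *very good* if every $\mathrm{Br}_{T,U}(Z;\mathcal L)$ has zero homology in degrees below $\frac12|T\smallsetminus U|$. It is *good* if this holds whenever $U=\varnothing$.

Let $B$ be the corresponding total fibre for the spaces $\mathrm{hofib}(Z_S\to Z_U)$, with integer coefficients. Suppose $B$ has no homology below degree $j$. By the Serre spectral sequence, neither has $\mathrm{Br}_{T,U}(Z;\mathcal L)$, and
$$H_j\,\mathrm{Br}_{T,U}(Z;\mathcal L)\cong H_0(Z_U;H_j(B)\otimes\mathcal L).\tag{3.1}$$
Taking $\mathcal L=\mathbb Z[\pi_1Z_U]$ shows that Definition 3.1 may equivalently be tested on $B$.

**Lemma 3.2.**

1. *Constant cubes, product cubes $S\mapsto\prod_{i\in S}Z_i$, and retracts of very good cubes are very good.*
2. *Let $Z'\to Z\to Z''$ be a fibre sequence of cubes, with $Z''$ very good. If $Z'$ is good, or very good, then so is $Z$.*

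*Proof.* For a product cube, $B=\bigotimes_{i\in T\smallsetminus U}\widetilde C_*(Z_i)$. The rest of part 1 is immediate.

For part 2, pass to homotopy fibres over the spaces indexed by $U$. This reduces us to $U=\varnothing$, with a point at that vertex of each cube. Regard $C_*(Z'_S)$ as a family of complexes over $Z''_S$. Take homotopy limits over larger and larger collections of subsets of $S$, adding one subset at a time in order of size. This gives a finite filtration, natural in $S$, whose layers are $\mathrm{Br}_{R,\varnothing}(Z';\mathbb Z)$ for $R\subset S$. The $R$th layer is pulled back from $Z''_R$.

Hence $\mathrm{Br}_{T,\varnothing}(Z;\mathbb Z)$ has a filtration with layers
$$\mathrm{Br}_{T,R}\bigl(Z'';\mathrm{Br}_{R,\varnothing}(Z';\mathbb Z)\bigr).$$
These have no homology below degree $\frac12|T\smallsetminus R|+\frac12|R|$. ∎

Call a cubical diagram of groups *split* if deletion of each index has a section that commutes with deletion of the other indices. An element is *Brunnian* if every deletion kills it. Taking fibres in one direction at a time gives two facts. If the homology of a cube is split, then $H_j\,\mathrm{Br}_{T,\varnothing}(Z;\mathbb Z)$ is the Brunnian subgroup of $H_j(Z_T)$. If its homotopy groups are split, then its total homotopy fibre is connected, with homotopy groups the Brunnian subgroups.

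### 3.2. Reduction to embedding spaces

If $P$ has codimension at least two, let $V$ be its normal disc bundle. Let $\mathcal G$ be the group of orthogonal bundle automorphisms covering elements of $G$. If $P$ is a hypersurface in $D^4$, let $V$ be the compact region it encloses. Then let $\mathcal G$ be the group of diffeomorphisms of $(V,P)$ that induce an element of $G$.

Let $E_S$ and $F_S$ be the standard components of $\mathrm{Emb}(S\times V,M)$ and $\mathrm{Emb}(S\times P,M)/G^S$. Inserting standard copies near the boundary splits the homology of both cubes.

**Proposition 3.3.** *If the cube $E$ is good, then Theorem A holds.*

*Proof.* Split injectivity follows from Dold's transfer argument, exactly as in [Pal, §5.2], where no dimension condition is used.

By isotopy extension and uniqueness of tubular neighbourhoods, $F_S$ is equivalent to a component of $\mathrm{Emb}(S\times V,M)/\!/\mathcal G^S$. The map $\pi_1F_S\to\prod_i\pi_1F_{\{i\}}$ is onto, since one copy can move while the others wait near the boundary. So there is a fibre sequence $E_S\to F_S\to(B\mathcal G_1)^S$, where $\mathcal G_1\le\mathcal G$ is the stabiliser of the component $E_{\{i\}}$. By Lemma 3.2, $F$ is good. Thus the Brunnian subgroup $B_{t,q}\subset H_q(F_{\{1,\dots,t\}})$ vanishes for $t>2q$.

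Standard copies can be permuted near the boundary. Deleting and reinserting copies therefore gives commuting idempotents on homology, and, as in [CEF, Theorem 4.1.5],
$$H_q(F_{\{1,\dots,n\}})=\bigoplus_{t\le\min(2q,n)}\mathrm{Ind}_{\Sigma_t\times\Sigma_{n-t}}^{\Sigma_n}B_{t,q},$$
with $\Sigma_{n-t}$ acting trivially. Consider the spectral sequences of the coverings $F_{\{1,\dots,n\}}\to C_{nP}(M;G)$. For $i+q\le n/2$, the map induced by $s$ on $E^2_{i,q}$ is the sum of the maps
$$H_i(\Sigma_t\times\Sigma_{n-t};B_{t,q})\longrightarrow H_i(\Sigma_t\times\Sigma_{n+1-t};B_{t,q}).$$
Here $i\le(n-t)/2$, so these are isomorphisms by Nakaoka's theorem [Nak] and the Künneth formula. By spectral sequence comparison, $s_*$ is onto in degrees at most $n/2$. ∎

## 4. Mapping class group lemmas

The group $\mathrm{Mod}=\pi_0\mathrm{Diff}_c(M)$ acts on $H_j(E_S)$, compatibly with deletion. In this section we show that its submodules are detected by certain coinvariants.

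### 4.1. Tangential structures

Let $\theta\colon B\to BO(2k)$ be a map with $B$ connected, and let $MT\theta$ be the Thom spectrum of $-\theta^*\gamma$. A $\theta$-structure on $W_{1,1}$ is *admissible* if it extends over $\mathbb R^{2k}$ on each of the two thickened core spheres. A map is *acyclic* if it is a homology isomorphism for every local system on its target.

**Theorem 4.1** ([GRW, Theorem 1.5]). *Fix a non-empty closed $(2k-1)$-manifold with a $\theta$-structure. Consider the moduli space of its $\theta$-nullbordisms whose map to $B$ is $k$-connected, and assume it is non-empty. Form the homotopy colimit under repeated addition of an admissible $W_{1,1}$. The Pontryagin–Thom map from this colimit is acyclic. Its target is the space of paths in $\Omega^{\infty-1}MT\theta$ from the base point to the class of the boundary, which is equivalent to $\Omega^\infty MT\theta$.*

Let $c\colon M\to K$ collapse the handles. Cover it by a bundle map $TM\to TK$ that is the identity over $K$ and admissible on each handle. Let $\mathrm{Bun}_c$ be the space of bundle maps that agree with this one outside a compact subset of the interior. Let $\mathcal M$ be the base component of $\mathrm{Bun}_c/\!/\mathrm{Diff}_c(M)$.

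Since $c$ is $k$-connected, Theorem 4.1 gives an acyclic map from $\mathcal M$ to a component of an infinite loop space. So the commutator subgroup of $\pi_1\mathcal M$ is perfect. Write $\Delta(K)\le\mathrm{Mod}$ for its image. Replacing $K$ by $K_g$ does not change $M$, and gives perfect subgroups $\Delta(K_g)$.

**Theorem 4.2.** *Let $N$ be a non-zero $\mathrm{Mod}$-submodule of $H_j(E_S)$. Then the coinvariants $N_{\Delta(K_g)}$ are non-zero for all large $g$.*

### 4.2. Spheres with duals

A *framed sphere* is an embedding $e\colon S^k\times D^k\to M$. Two framed spheres are *dual* if their cores meet transversely in one point. Let $M_e$ be the result of surgery on $e$.

Let $\Lambda_e\le\mathrm{Mod}$ consist of the classes of diffeomorphisms that fix the image of $e$ pointwise and become isotopic to the identity on $M_e$. This group is unchanged if $e$ is isotoped, or reparametrised by isometries of the two factors. Let $\Lambda$ be the normal subgroup generated by the $\Lambda_e$, for all $e$ that have a dual.

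The next lemma is a form of the light bulb trick.

**Lemma 4.3.** *If $f$ and $f'$ are dual to $e$, then some $\psi\in\Lambda_e$ carries $f$ to $f'$, up to isotopy and such reparametrisation. In particular $\Lambda_{f'}=\psi\Lambda_f\psi^{-1}$.*

*Proof.* After straightening near the intersection points, the two plumbings extend to embeddings $W_{1,1}\to M$ that agree near $e$. Surgery turns them into embeddings $D^{2k}\to M_e$ that agree near the new $D^{k+1}\times S^{k-1}$. By the disc theorem, a diffeomorphism isotopic to the identity carries the first to the second. It fixes $D^{k+1}\times S^{k-1}$ pointwise, so it defines $\psi$. ∎

**Lemma 4.4.** *We have $\Delta(K)\subset\Lambda$.*

*Proof.* **Step 1.** Let $\mathcal H$ be the surgery kernel of $c$. It is the free $\mathbb Z\pi$-module on the core spheres of the handles. It carries Wall's quadratic form [Wal, Theorem 5.2], which is hyperbolic by admissibility and is preserved by $\pi_1\mathcal M$.

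By the unitary Whitehead lemma, the commutator subgroup of the stable unitary group is the elementary subgroup [HO, §§5.3–5.4]. The form parameter here is the minimal one, so long root elements are commutators of short root elements. The elementary subgroup is therefore generated by the following isometries. Take the two spheres $e,f$ of one handle, in either order. Take $v=\pm\gamma e'$, with $\gamma\in\pi$ and $e'$ a core sphere of another handle. The isometry fixes $e$, sends $f$ to $f+v$, and is the identity on $e^\perp/e$.

Join the two handles along an arc representing $\gamma$, and apply Lemma 4.3 inside the resulting $W_{2,1}$. This realises the isometry by some $\psi\in\Lambda$. Moreover $c\psi\simeq c$, because $c$ restricted to this $W_{2,1}$ is null-homotopic.

Let $\mathcal T_g\le\pi_0\mathrm{Diff}_\partial(K_g)$ consist of the $\phi$ that satisfy $c\phi\simeq c$ relative to the boundary and act trivially on $\mathcal H$. Let $\mathcal T\le\mathrm{Mod}$ be the increasing union of their images. We have shown that $\Delta(K)\subset\Lambda\mathcal T$. As $\Delta(K)$ is perfect, it suffices to prove that $\mathcal T$ is solvable.

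**Step 2.** We bound the derived length of the image of $\mathcal T_g$, independently of $g$.

For every local system $\mathcal L$, the degree one map $c$ splits $H^*(K_g,\partial;\mathcal L)$ naturally into $H^*(K,\partial;\mathcal L)$ and the contribution of the surgery kernel [Wal, Lemma 2.2]. So $\mathcal T_g$ acts trivially on it.

Let $\mathcal T^q\le\mathcal T_g$ be the stabiliser, under precomposition, of the homotopy class relative to the boundary of the map from $K_g$ to its $q$th Postnikov stage. Then $\mathcal T^1=\mathcal T_g$. The lifts from stage $q-1$ to stage $q$ form a torsor under a quotient of $H^q(K_g,\partial;\pi_qK_g)$. By the previous paragraph, $\mathcal T^{q-1}$ acts on this torsor by translations. Hence $[\mathcal T^{q-1},\mathcal T^{q-1}]\subset\mathcal T^q$. Elements of $\mathcal T^{2k}$ are homotopic to the identity relative to the boundary.

Diffeomorphisms equipped with such a homotopy, taken up to concordance, embed in the simple structure group of $K_g\times[0,1]$ relative to its boundary. This manifold has dimension at least five, so that group is metabelian by the surgery exact sequence [Wal, §10]. The second derived subgroup of $\mathcal T^{2k}$ therefore consists of classes pseudo-isotopic to the identity.

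If $2k\ge6$, the group of components of the pseudo-isotopy space is metabelian, by the exact sequence of Hatcher–Wagoner and Igusa [HW, Igu]. If $2k=4$, there is still the Hatcher–Wagoner homomorphism to the abelian group $\mathrm{Wh}_2(\pi)$. By [Gab, Theorem 2.5], the end of a pseudo-isotopy in its kernel becomes isotopic to the identity after connected sums with $S^2\times S^2$. It is thus trivial in $\mathrm{Mod}$. (For $\pi=1$ this is Quinn's theorem; see [GGHKP].)

In all cases the derived length is at most $2k+3$. ∎

### 4.3. Auxiliary spheres

Fix $S$ and $j$. Choose $3j+1$ disjoint half-balls at $\partial_0K$, away from the standard configuration. In the $i$th half-ball choose an unknotted $(k-1)$-sphere $O_i$.

Let $M^\circ$ be obtained from $M$ by removing these half-balls and a piece of collar containing the standard configuration. Its inclusion into $M$ is an isotopy equivalence. We may therefore take all framed spheres, and all representatives of mapping classes, in $M^\circ$.

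Write $O_I=\bigcup_{i\in I}O_i$. Let $E^I$ be the standard component of $\mathrm{Emb}(S\times V,M\smallsetminus O_I)$, and put $E^r=E^{\{1,\dots,r\}}$. Choose self-embeddings $\eta_i$ of $M$ that miss $O_i$, are supported in the $i$th half-ball, and are isotopic there to the identity. They split the homotopy and homology groups of the cube $I\mapsto E^I$, and they commute with $\mathrm{Mod}$.

**Lemma 4.5.** *The Brunnian subgroup of $H_j(E^r)$ vanishes if $r>3j$.*

*Proof.* We use two theorems.

* [GK, Theorem B]. For $r\ge2$ disjoint closed $q$-manifolds in a $d$-manifold, with $q\le d-3$, the cube of embedding spaces of their unions is $(3-d+r(d-q-2))$-cartesian.
* [Goo, Theorem 2.6]. Suppose each $t$-dimensional face containing the terminal vertex of an $r$-cube is $\kappa(t)$-cartesian, with $\kappa$ non-decreasing. Then the cube is $(r-1+\min\sum\kappa(t_\alpha))$-cocartesian, where the minimum is over partitions $r=\sum t_\alpha$.

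By the first theorem, the cubes $I\mapsto\mathrm{Emb}(O_I,M\smallsetminus(S\times V))$ and $I\mapsto\mathrm{Emb}(O_I,M)$ are at least $(r-1)$-cartesian. Restrict embeddings of $(S\times V)\sqcup O_I$ to each of the two parts. This identifies the fibre of the map between the two total fibres with the total fibre of $I\mapsto\mathrm{Emb}(S\times V,M\smallsetminus O_I)$. So the latter has $\pi_q=0$ for $1\le q\le r-3$.

Passing to the standard components does not change these groups. It makes the total fibre connected, because the homotopy groups of $I\mapsto E^I$ are split. We may therefore apply the second theorem with $\kappa(t)=\max(1,t-2)\ge t/3$. The total cofibre has no homology below degree $r+r/3$. Its homology in degree $r+j$ is the Brunnian subgroup. ∎

Let $u\in\pi_1\mathrm{Emb}(O_r,M\smallsetminus O_{<r})$. Isotopy extension gives a diffeomorphism $\phi_u$ fixing $O_1,\dots,O_r$. It preserves the component $E^r$, since the standard configuration can be moved out of its support. Define
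$$\delta_u=(\phi_u-1)\circ\eta_r\colon H_j(E^{r-1})\longrightarrow H_j(E^r).$$
For $\phi\in\mathrm{Mod}$ we have $\phi\delta_u\phi^{-1}=\delta_{\phi(u)}$.

Deleting $r$ kills the image of $\delta_u$. Deleting a smaller index turns $\delta_u$ into another operator of the same form. Hence $\delta_u$ takes Brunnian classes to Brunnian classes.

**Lemma 4.6.** *If the loop $u$ lies in $K$, then $\Delta(K)$ fixes $u$.*

*Proof.* Put $M'=M\smallsetminus O_{<r}$ and consider
$$\pi_1\mathrm{Emb}(O_r,M')\longrightarrow\pi_1\mathrm{Map}(S^{k-1},M')=\pi_k(M')\rtimes\pi .$$
We have $\pi_k(M')=\pi_k(K\smallsetminus O_{<r})\oplus\mathcal H$. Let $v$ lie in the first summand and let $\phi\in\Delta(K)$. Since $c\phi\simeq c$, the class $\phi(v)-v$ lies in $\mathcal H$. It is also orthogonal to $\mathcal H$, so it vanishes. Also $\phi$ acts trivially on $\pi$. Thus $u^{-1}\phi(u)$ lies in the kernel $\mathcal D$ of the displayed map.

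We recall the description of $\mathcal D$, which goes back to Dax [Dax]. A generic two-parameter family of maps $S^{k-1}\to M'$ contains finitely many non-embeddings, each an immersion with one double point. Use isotopy extension to transport small loops around these to the base point. This shows that $\mathcal D$ is generated by *finger loops*: push a finger out of $O_r$ along an arc, swing it around a meridian of $O_r$, and withdraw it.

Any two finger loops can be given disjoint supports, so $\mathcal D$ is abelian. Homotopic arcs are isotopic in these dimensions. The thickening of an arc to a finger is unique relative to its ends, since the Stiefel manifold $V_{k-1}(\mathbb R^{2k-1})$ is simply connected. So a diffeomorphism that is the identity near $O_r$ and on $\pi$ fixes every finger loop.

It follows that $\phi\mapsto u^{-1}\phi(u)$ is a homomorphism from the perfect group $\Delta(K)$ to an abelian group. It is therefore trivial. ∎

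**Lemma 4.7.** *Let $y\in H_j(E^r)$ satisfy $\delta_uy=0$ for every loop $u$ of $O_{r+1}$. Then $\Lambda$ fixes $y$.*

*Proof.* Represent $y$ by a cycle $z$ of embeddings with images in a compact set $C$ that misses the $(r+1)$st half-ball. Let $e',f'$ be the spheres of a handle far beyond $C$.

Surgery on $e'$ removes that handle and leaves an unknotted belt sphere $S^{k-1}$. Shift the later handles back by one place, and move the belt sphere to $O_{r+1}$ along a path near the boundary. This identifies $M_{e'}$ with $M$, fixing $C$ and $O_1,\dots,O_r$.

Under this identification each $\phi\in\Lambda_{e'}$ becomes some $\phi_u$. So $\phi z-z$ bounds a chain of embeddings that avoid $O_1,\dots,O_r$ and the belt sphere. The complement of the belt sphere in $M_{e'}$ is the complement of the core of $e'$ in $M$. Hence $\Lambda_{e'}$ fixes $y$, and likewise so does $\Lambda_{f'}$.

Let $\mathcal S$ be the set of framed spheres $e$ for which $\Lambda_e$ fixes $y$. By Lemma 4.3, if $\mathcal S$ contains a sphere and one of its duals, then it contains all its duals. Given any dual pair $e,f$, choose the handle above to be disjoint from it. Tube $f$ to $f'$, obtaining a sphere $f''$ dual to both $e$ and $e'$. From $e',f'\in\mathcal S$ we get $f''\in\mathcal S$. From $f'',e'\in\mathcal S$ we then get $e\in\mathcal S$. ∎

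*Proof of Theorem 4.2.* Choose a longest composite $\Phi=\delta_{u_r}\cdots\delta_{u_1}$ with $\Phi(N)\ne0$, allowing $r=0$. Its image is Brunnian, so $r\le3j$ by Lemma 4.5. Take $g$ so large that all the $u_i$ lie in $K_g$.

By Lemma 4.6 applied to $K_g$, the map $\Phi$ commutes with $\Delta(K_g)$. By maximality and Lemmas 4.7 and 4.4, this group acts trivially on $\Phi(N)$. So $\Phi(N)$ is a non-zero quotient of $N_{\Delta(K_g)}$. ∎

## 5. Proof of stability

### 5.1. Overview of the proof

Let $\mathcal M_S\to\mathcal M$ be the associated bundle with fibre $E_S$. We will prove the following statement.

**Proposition 5.1.** *There is an objectwise acyclic map from the cube $\mathcal M_\bullet$ to a very good cube whose terminal space has abelian fundamental group.*

*Proof of Theorem A.* By Proposition 3.3 we must show that $E$ is good. Otherwise, for some $T$ and some $j<|T|/2$, the Brunnian subgroup $N\subset H_j(E_T)$ is non-zero. Take the least such $j$ for this $T$.

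Conditions (a) and (b) persist when $K$ is replaced by $K_g$. By Theorem 4.2 we may therefore assume that $N_{\Delta(K)}\ne0$. For $\mathcal L=\mathbb Z[H_1(\mathcal M)]$, equation (3.1) gives
$$H_j\,\mathrm{Br}_{T,\varnothing}(\mathcal M_\bullet;\mathcal L)\cong N_{\Delta(K)}.$$
The left side vanishes by Proposition 5.1, which is a contradiction. ∎

In §§5.2–5.3 we reduce Proposition 5.1 to a statement about discrete groups. That statement is proved in §§5.4–5.5.

### 5.2. The exteriors

Let $X_S$ be the complement of the interior of the standard $S\times V$, and let $\Pi_S=\pi_1X_S$. Pushing $M$ inwards gives a section of $\Pi_S\to\pi$.

* In case (a), $\Pi_S$ is the free product of $\pi$ with $|S|$ copies of $\Gamma=\pi_1(D^4\smallsetminus V)$.
* In case (b), $X_S\simeq M\cup_P(P\times R_S)$, where $R_S$ is a wedge of $|S|$ circles. So $\Pi_S=\pi\times\langle x_i:i\in S\rangle$, with the second factor free.

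In both cases $\Pi_S$ is the amalgam of the $\Pi_{\{i\}}$ over $\pi$. Form the homotopy pullback $B_S=K\times_{B\pi}B\Pi_S$, with the tangential structure $\theta_S$ given by $TK$.

The map $X_S\to B_S$ is $k$-connected. In case (a) it is an isomorphism on $\pi_1$, and it is onto on $\pi_2B_S=\pi_2K$. In case (b) we have $B_S=K\times R_S$. Up to homotopy this is obtained from $K\cup_P(P\times R_S)$ by attaching cells of dimension greater than $k$, and $c$ is $k$-connected.

The space $B_S$ is the union of the $B_{\{i\}}$ along their common retract $K$. It follows that
$$MT\theta_S\ \text{is the homotopy fibre product of the }MT\theta_{\{i\}}\text{ over }MT\theta_\varnothing ,\tag{5.1}$$
and that each map $MT\theta_{\{i\}}\to MT\theta_\varnothing$ has a section.

Consider the fundamental groupoid of $X_S$ with objects the points of $\partial X_S$, and those automorphisms of it that fix all paths in $\partial X_S$. They extend by the identity when copies of $V$ are glued back, which defines deletion maps. Let $\mathrm{Aut}_S$ be the group of those automorphisms that become trivial when all of $S$ is deleted.

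Concretely, choose a base point on $\partial_0K$ and a path to each boundary component $C$ of $X_S$. An automorphism is then a tuple $(h,(w_C))$ with $h\in\mathrm{Aut}(\Pi_S)$ and $w_C\in\Pi_S$. Here $w_C=1$ for the base component, and $h$ is conjugation by $w_C$ on the image of $\pi_1C$. We call these images the *peripheral subgroups*.

Monodromy gives homomorphisms $\pi_1\mathcal M_S\to\mathrm{Aut}_S$. Let $A_i$ be the image for $S=\{i\}$. Let $A_S\le\mathrm{Aut}_S$ be the preimage of $\prod_{i\in S}A_i$.

**Proposition 5.2.** *The cube $S\mapsto BA_S$ is very good.*

### 5.3. Proof of Proposition 5.1

This is a relative form of the argument for [GRW, Corollary 1.9].

Let $\mathcal Y_S\to\mathcal M_S$ be the principal $\mathrm{Aut}_S$-covering defined by the monodromy. Spaces of maps from a connected complex to an aspherical space, relative to a non-empty subcomplex, have contractible components. So, up to equivalence, a point of $\mathcal Y_S$ consists of:

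* a point of $\mathcal M_S$;
* a map from the exterior to $B\Pi_S$, standard on the boundary and bijective on $\pi_1$;
* a homotopy, relative to $\partial M$, between the two resulting maps $M\to B\pi$.

Let $\mathcal Z_i$ be the homotopy fibre of $\mathrm{Bun}(TV,TK)\to\mathrm{Map}(V,B\pi)$ over the map given by the $i$th standard copy. Restriction to $S\times V$ gives a map $\mathcal Y_S\to\prod_{i\in S}\mathcal Z_i$. The remaining data are an exterior with a $k$-connected $\theta_S$-structure. Thus each homotopy fibre is a union of components of the moduli space in Theorem 4.1.

Apply that theorem fibrewise. We obtain a map $\mathcal Y_S\to\mathcal P_S$ that is acyclic onto a union of components, where $\mathcal P_S$ fibres over $\prod\mathcal Z_i$ with fibre $\Omega^\infty MT\theta_S$.

The Pontryagin–Thom map is compatible with gluing and with change of tangential structure. So deletion acts on these fibres by the maps induced from $B_S\to B_U$, up to translation. By (5.1), $\mathcal P_S$ is the homotopy fibre product of the $\mathcal P_{\{i\}}$ over $\mathcal P_\varnothing$, along $\pi_1$-surjective maps.

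The space $\mathcal Z_i$ is a space of sections over a finite complex. The fibre is the frame bundle of the universal cover of $K$, which has abelian fundamental group. So the fundamental groups of $\mathcal Z_i$, and hence of $\mathcal P_S$, are solvable. The components of $\mathcal P_S$ that are hit therefore form the plus construction $\mathcal Y_S^+$.

The plus construction is functorial, so we get an objectwise acyclic map of cubes
$$\mathcal M_S=\mathcal Y_S/\!/\mathrm{Aut}_S\longrightarrow\mathcal Y_S^+/\!/\mathrm{Aut}_S .$$
The fibre product of the base components of the $\mathcal P_{\{i\}}$ is connected, so it is the base component $\mathcal P^0_S$. Hence an element of $\mathrm{Aut}_S$ preserves $\mathcal P_S^0$ exactly when it lies in $A_S$. This gives a fibre sequence of cubes
$$\mathcal P_S^0\longrightarrow\mathcal Y_S^+/\!/\mathrm{Aut}_S\longrightarrow BA_S .$$
The cube $\mathcal P^0$ fibres over the constant cube $\mathcal P^0_\varnothing$, with a product cube as fibre. Lemma 3.2 and Proposition 5.2 finish the proof. ∎

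### 5.4. Proof of Proposition 5.2 in case (a)

We first state the group-theoretic input. Let $(\Gamma_a)_{a\in J}$ be a finite family of finitely generated groups, possibly trivial, with $0\in J$. Let $\Pi$ be their free product with a free group of fixed rank $l$.

Let $\mathcal F$ be the group of tuples $(h,(w_a))$ such that $h\in\mathrm{Aut}(\Pi)$, $w_a\in\Pi$, $w_0=1$, and $h$ is conjugation by $w_a$ on $\Gamma_a$. Equivalently, attach the spaces $B\Gamma_a$ at distinct vertices of a connected graph of rank $l$. Then $\mathcal F$ is the group of homotopy classes of self-equivalences of this *graph of spaces*, relative to $\bigsqcup B\Gamma_a$. It is functorial in the groups $\Gamma_a$.

A *twist by $\gamma\in\Gamma_a$* inserts the loop $\gamma$ into one half-edge at the vertex $a$. Here we allow any such graph of spaces, identified with the given one by a homotopy equivalence relative to $\bigsqcup B\Gamma_a$.

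Suppose that $J=J_0\sqcup J_1\sqcup\dots\sqcup J_n$ with $0\in J_0$, and put $J_S=\bigcup_{i\in S}J_i$. Form $\mathcal F$ for the family indexed by $J_0\cup J_S$. Let $Q_S$ be the kernel of the map that replaces $\Gamma_a$ by the trivial group for every $a\in J_S$.

**Lemma 5.3.** *The cube $BQ_\bullet$ is very good. The group $Q_S$ is generated by twists by elements of the $\Gamma_a$ with $a\in J_S$.*

The proof is in §7. We apply the lemma in two steps.

**Step 1: locating $Q_S$ in $\mathrm{Aut}_S$.** Take Grushko decompositions of $\pi$ and $\Gamma$ relative to their peripheral subgroups. Add one trivial factor for each boundary component whose peripheral subgroup is trivial. Each boundary component now belongs to one factor. Choose the paths so that its peripheral subgroup lies in that factor.

Let $J_0$ index the factors of $\pi$, with $\partial_0K$ belonging to $\Gamma_0$. Let $J_i$ index the factors of the $i$th copy of $\Gamma$. The peripheral subgroups normally generate $\Gamma$, since $D^4$ is simply connected. So $\Gamma$ has no free part, and for each $a\in J_i$ we can choose a boundary component $C$ belonging to $\Gamma_a$. Write $w_a=w_C$.

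Let $(h,(w_C))\in\mathrm{Aut}_S$. By uniqueness of relative Grushko decompositions, $h$ permutes the conjugacy classes of the non-trivial factors. These factors are malnormal, which has two consequences.

* Let $a\in J_0$ with $\Gamma_a\ne1$. Since $h$ induces the identity on $\pi$, it acts on $\Gamma_a$ as conjugation by a unique $w_a\in\ker(\Pi_S\to\pi)$. Moreover $w_C=w_a$ for all $C$ belonging to $\Gamma_a$. For a trivial factor we take this equation as the definition of $w_a$.
* Let $a\in J_i$. Then $x\mapsto w_a^{-1}h(x)w_a$ is an automorphism of $\Gamma_a$, and $w_a^{-1}w_C\in\Gamma_a$ for all $C$ belonging to $\Gamma_a$.

For $a\in J_i$, record this automorphism, these elements of $\Gamma_a$, and the image of $w_a$ in $\pi$. These data define a homomorphism on $\mathrm{Aut}_S$ that factors through $\mathrm{Aut}_{\{i\}}$. The common kernel, over all $i\in S$, is $Q_S$. Every value is attained by an element with $w_a\in\pi$ that is the identity on $\pi$ and on the other copies of $\Gamma$. Therefore
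$$\mathrm{Aut}_S/Q_S\cong\prod_{i\in S}\mathrm{Aut}_{\{i\}}/Q_{\{i\}} .$$
It now suffices to show that $Q_{\{i\}}\subset A_i$. Then $A_S$ is an extension of $\prod_iA_i/Q_{\{i\}}$ by $Q_S$, and Lemmas 3.2 and 5.3 apply.

**Step 2: realising twists by motions.** We use the argument of the stable Kneser theorem [KLT]. Let $X$ be the exterior of one standard copy of $V$ in $K$, and consider a twist by $\gamma$. It comes with a map $\rho$ from $X$ to a graph of spaces. This map is bijective on $\pi_1$ and sends the boundary to the vertex spaces.

Let $H\subset X$ be the transverse preimage of the midpoint of the twisted edge. If $H$ is empty, the twist is trivial. Otherwise Stallings' binding tie argument lets us homotope $\rho$, relative to the boundary, so that $H$ is connected. The induced map of Bass–Serre trees is then bijective on edges. So $H$ realises the splitting of $\pi_1X$ given by the edge.

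The closed 3-manifold $H$ lifts to the universal cover $\widetilde X$. Give it a spin structure, induced from $\widetilde X$ if $\widetilde X$ is spin. Since $\Omega_3^{\mathrm{Spin}}=0$, spin surgery on some link in $H$ gives $S^3$. Replace $H\times[-1,1]$ by two copies of the trace of this surgery, glued along $S^3$.

This changes $X$ by surgeries on null-homotopic circles, hence by connected sums with $S^2$-bundles over $S^2$. If $\widetilde X$ is spin, the bundles are trivial by our choice of spin structure. If it is not, either bundle gives the same connected sum. So, after passing from $K$ to some $K_g$, we may assume that $H=S^3$.

Cut along $H$ and cap off with two balls. Push the ball on the side of the twisted half-edge around a framed loop representing $\gamma$, and reglue. The resulting diffeomorphism of the exterior induces the twist.

Now put $V$ back. The loop becomes null-homotopic in the cut and capped manifold, because $\gamma$ dies in $\pi$ and cutting along a sphere is $\pi_1$-injective. Choose its framing so that it is null-homotopic as a framed loop. Then the diffeomorphism is isotopic to the identity in $K_g$. So it is the monodromy of a loop in $E_{\{i\}}$, and the twist lies in $A_i$. ∎

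### 5.5. Proof of Proposition 5.2 in case (b)

The $i$th peripheral subgroup is $\pi\times\langle x_i\rangle$. An element of $\mathrm{Aut}_S$ therefore has $h=\mathrm{id}\times h'$, where $h'$ sends each $x_i$ to a conjugate. Given $h'$, the element $w_i$ is determined up to $Z(\pi)\times\langle x_i\rangle\cong\mathrm{Aut}_{\{i\}}$.

The remaining condition is that $h'$ fixes the image of $\pi_1\partial M$. Let $Q'_S$ be the group of all such $h'$. Then $A_S=Q'_S\times\prod_iA_i$, so it suffices to show that $BQ'_\bullet$ is very good.

If $P$ separates $\partial K$, the image of $\pi_1\partial M$ in the free group is trivial. Then $Q'_S\times\mathbb Z^S$ is the group $Q_S$ of Lemma 5.3, for $l=0$, $\Gamma_0=1$ and $\Gamma_i=\mathbb Z$. So $BQ'_\bullet$ is a retract of a very good cube.

Otherwise the image is generated by the ordered product of the $x_i$. By Artin's theorem, $Q'_S$ is the pure braid group. The fibre of $BQ'_S\to BQ'_U$ is the ordered configuration space of $S\smallsetminus U$ in a plane punctured at $U$.

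Order the elements of $U$ first. By [Arn] and Leray–Hirsch, the cohomology of this fibre has as a basis the products $\omega_{a_1b_1}\cdots\omega_{a_qb_q}$ of degree one classes, with $a_t<b_t$ and $b_1<\dots<b_q$ in $S\smallsetminus U$. Pullback along a deletion preserves this basis. A product of degree $q$ involves at most $2q$ indices. So the total fibre for $U\subset T$ has no homology below degree $\frac12|T\smallsetminus U|$. ∎

## 6. Sharpness

*Proof of Theorem B.* **Part 1.** Put $n+1=2q$. Exchanging $q$ disjoint pairs of standard copies gives a $q$-torus in $C_{(n+1)P}(M;G)$. By [Nak], $\bigoplus_tH_*(\Sigma_t;\mathbb F_2)$ is a polynomial ring. Its generators include the classes $\sigma\in H_0(\Sigma_1)$ and $\xi\in H_1(\Sigma_2)$. The torus maps to $\xi^q$, whereas the image of $s_*$ maps to multiples of $\sigma$.

**Part 2.** Let $K'$ be the ambient manifold and $L$ the standard link with $n\ge1$ components. We construct a non-zero homomorphism $H_1(C_{nP}(K';G))\to\mathbb Z$ that vanishes on the image of stabilisation.

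We have $K'\smallsetminus L\simeq K'\vee\bigvee_n(S^1\vee S^{2k-1})$. Its universal abelian cover therefore has $a$th homology
$$H_a(K')\otimes\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}].$$
In both cases of the statement, $H_a(K')$ has a basis of spheres in the boundary, one of which is $b=S^a\times\mathrm{pt}$. So a diffeomorphism $\phi$ of $(K',L)$ acts on this group only by permuting and inverting the variables.

Let $D=\mathrm{pt}\times D^a$ be the cocore of the second summand of $K$. Using a fixed lift of the boundary, put $\lambda(\phi)=[\phi(D)-D]$ in the group above. This is a crossed homomorphism. Let $\ell(\phi)$ be the sum of the coefficients in $\lambda(\phi)$ of the terms $b\otimes t_1^{e_1}\cdots t_n^{e_n}$ with every $e_i\ne0$. Then $\ell$ is a homomorphism, and by isotopy extension it is defined on $\pi_1C_{nP}(K';G)$.

A stabilised loop has monodromy supported away from a half-ball that contains one component and misses $D$. The corresponding variable does not occur in $\lambda$, so $\ell$ vanishes on such a loop.

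There is a barbell diffeomorphism $\beta$ of $K$ with $[\beta(D)-D]=b$ (compare [BG]). To construct it, attach a handle along $S^{2k-a}\times\mathrm{pt}\subset\partial K$. Its union with a neighbourhood of $D$ is a half-ball, and so is its union with a neighbourhood of $D\#b$. By uniqueness of collars, a diffeomorphism fixing the boundary and the handle carries the first half-ball to the second. Let $\beta$ be its restriction to $K$.

Implant $\beta$ in a smaller copy of $K$ that misses $L$, obtaining $\beta_0$. Drag the 1-handle joining the two summands of this copy around the product of the $n$ meridians, avoiding $D$, and implant $\beta$ again to obtain $\beta_1$. The two copies are isotopic in $K'$, so $\beta_1\beta_0^{-1}$ is the monodromy of a loop in $C_{nP}(K';G)$. Finally,
$$\lambda(\beta_1\beta_0^{-1})=b\otimes\bigl((t_1\cdots t_n)^{\pm1}-1\bigr),$$
so $\ell$ takes the value $1$ on this loop. ∎

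## 7. Appendix. Automorphisms of free products

*Proof of Lemma 5.3.* Consider finite connected graphs $Y$ of rank $l$, with an injection of $J$ into the vertices, all other vertices having valence at least three. A morphism is a label-preserving collapse of a forest, followed by an isomorphism. Let $Y(a)$ be the set of half-edges at $a$. Twists define a map, natural in the groups,
$$\operatorname*{hocolim}_Y\ \prod_{a\in J}(B\Gamma_a)^{Y(a)}\longrightarrow B\mathcal F .\tag{7.1}$$

This map is an equivalence. Suppose first that all $\Gamma_a$ are non-trivial. Consider the poset of minimal $\Pi$-trees with trivial edge stabilisers whose non-trivial vertex stabilisers are the conjugates of the $\Gamma_a$. Guirardel and Levitt prove that it is contractible [GL1, GL2]. The $\mathcal F$-orbits correspond to the graphs $Y$, and the stabilisers are $\prod_a\Gamma_a^{Y(a)}\rtimes\mathrm{Aut}(Y)$. The left side of (7.1) is the Borel construction of this action. The general case follows by naturality, since any family is a retract of a family of non-trivial groups.

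The statement about generators follows from (7.1) and van Kampen's theorem.

Now fix $U\subset T$ and a local system $\mathcal L$ on $BQ_U$. Give each $i\in T\smallsetminus U$ one of three states:

* in state 2, the groups indexed by $J_i$ are present;
* in state 1, they are replaced by trivial groups;
* in state 0, the indices $J_i$ are deleted.

For each choice of states we have a group $Q\le\mathcal F$, the kernel of the map that kills all groups outside $J_0$. The maps $2\to1$ have sections by functoriality. The maps $1\to0$ have sections given by $w_a=1$. These maps and sections commute for different $i$.

The complex $\mathrm{Br}_{T,U}(BQ;\mathcal L)$ is the total fibre in the directions $2\to0$. It therefore has a finite filtration indexed by the decompositions $T\smallsetminus U=T'\sqcup T''$. The corresponding layer is the total fibre in the directions $2\to1$ for $i\in T'$ and $1\to0$ for $i\in T''$. Because of the sections, this layer is a direct summand of each of the following two complexes.

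The first is the total fibre in the $T'$ directions, with $T''$ in state 1. By Shapiro's lemma we may replace $Q$ by $\mathcal F$. The coefficients are then pulled back from the family with all of $T\smallsetminus U$ in state 1. By (7.1), the total fibre is a homotopy colimit of tensor products of a non-negatively graded complex with
$$\bigotimes_{i\in T'}\widetilde C_*\Bigl(\prod_{a\in J_i}(B\Gamma_a)^{Y(a)}\Bigr).$$
It has no homology below degree $|T'|$.

The second is the total fibre in the $T''$ directions, with $T'$ in state 2. For a trivial group $\Gamma_a$, the element $w_a$ of a tuple in $\mathcal F$ is unconstrained. So the group here is
$$Q_{U\cup T'}\ltimes\prod_{i\in T''}(\Pi')^{J_i},$$
where $\Pi'$ is the normal closure, in the free product, of the groups outside $J_0$. The total fibre is the chain complex of $Q_{U\cup T'}$ with coefficients in $\mathcal L\otimes\bigotimes_{i\in T''}\widetilde C_*((B\Pi')^{J_i})$. It has no homology below degree $|T''|$.

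So the layer has no homology below degree $\max(|T'|,|T''|)\ge\frac12|T\smallsetminus U|$. ∎
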